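\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{framed}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Search}{\textsc{Search}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{$k$-Distinct In- and Out-Branchings via the Triangle Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The \textsc{Rooted $k$-Distinct Branchings} problem asks whether a digraph
  has an out-branching and an in-branching, with prescribed roots, such that
  at least $k$ arcs of the former are missing from the latter. Gutin, Reidl
  and Wahlstr\"om (2018) developed a digraph decomposition to prove that the
  problem is fixed-parameter tractable (FPT) on all digraphs.

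  We give a one-page proof of their theorem. The algorithm is a deterministic
  recursion of three steps, and its analysis rests on the triangle inequality
  for symmetric differences. The only outside result needed is that a
  minimum-weight branching can be found in polynomial time. The running time
  is $2^{O(k\log k)}n^{O(1)}$.
\end{abstract}

\section{Introduction}

Parameterized algorithms on digraphs often depend on a structural analysis
tailored to the problem at hand. In this paper we show that for one such
problem, on pairs of spanning trees with few common arcs, no structural
analysis is required.

An \emph{out-branching} of a digraph $D$ with \emph{root} $s$ is a spanning
tree of $D$ whose arcs all point away from $s$. In an \emph{in-branching} they
all point towards the root. Thomassen showed that it is NP-complete to decide
whether $D$ has an out-branching and an in-branching with given roots and no
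common arc (see~\cite{bang91}). A natural relaxation calls an out-branching
$T^+$ and an in-branching $T^-$ \emph{$k$-distinct} if at least $k$ arcs of
$T^+$ lie outside $T^-$.

\begin{framed}
\noindent\textsc{Rooted $k$-Distinct Branchings} parameterized by $k$

\smallskip
\noindent\begin{tabular}{@{}l p{0.78\textwidth}@{}}
  \emph{Input:} & A digraph $D$, vertices $s,t$ (possibly equal) and a
                  positive integer $k$.\\
  \emph{Question:} & Does $D$ have an out-branching with root $s$ and an
                  in-branching with root $t$ that are $k$-distinct?
\end{tabular}
\end{framed}

\noindent
In \textsc{$k$-Distinct Branchings} the roots may be chosen freely, and in
\textsc{Single-Root $k$-Distinct Branchings} they are free but must coincide.
Bang-Jensen and Yeo~\cite{bangyeo} asked whether the single-root problem is
FPT.\footnote{That is, solvable in time $O^*(f(k))$ for a computable function
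$f$, where $O^*$ hides factors polynomial in the input size.} Bang-Jensen,
Saurabh and Simonsen~\cite{bss} proved that \textsc{$k$-Distinct Branchings}
is FPT on strongly connected digraphs. Gutin, Reidl and
Wahlstr\"om~\cite{grw} then settled all three problems on arbitrary digraphs
with an algorithm of running time $O^*(2^{O(k^2\log^2k)})$. Their proof
combines the rooted cut decomposition and reduction rules with an algorithm
for out-branchings with many leaves, a pathwidth bound and dynamic
programming.

Other proofs have appeared since. Bang-Jensen, Klinkby and
Saurabh~\cite{bks} obtained a polynomial kernel and running time
$O^*(2^{O(k\log k)})$. Eiben, Koana and Wahlstr\"om~\cite{ekw} gave a
randomized algorithm that takes time $O^*(4^k)$ in our parameterization.
Their derivation is short, but it rests on their determinantal sieve, the
directed matrix-tree theorem and polynomial identity testing.
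Kumabe~\cite{kumabe} derived the result from a general randomized framework
based on sunflowers and two oracles, one for optimization and one for an exact
extension problem.

Our proof is deterministic, matches the $O^*(2^{O(k\log k)})$ bound
of~\cite{bks}, and uses none of these tools. It relies only on the following
classical theorem, which in~\cite{grw} serves for preprocessing.

\begin{theorem}[\cite{chuliu,edmonds}]\label{thm:edmonds}
  Given a digraph with nonnegative integer arc weights and a vertex $r$, one
  can find in polynomial time a minimum-weight out-branching with root $r$, or
  decide that there is no out-branching with this root. By reversing the arcs,
  the same holds for in-branchings.
\end{theorem}

\noindent
The idea is to keep an arc set $X$, which need not be a branching, as an
estimate of the in-branching $T^-$ of an unknown solution. We compute an
out-branching $F$ that differs from $X$ as much as possible. Either $F$ belongs
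to a solution, or the estimate is wrong on one of the arcs where $F$ and $X$
differ. In the second case we try correcting each of these arcs. The triangle
inequality bounds both the number of candidates and the number of corrections
by $O(k)$.

Two ingredients come from earlier work. The closest argument is that of Fomin,
Golovach, Jaffke, Philip and Sagunov~\cite{fgjps} for diverse pairs of maximum
matchings. They test by weighted optimization whether a given matching belongs
to a solution, and if it does not, they bound all distances by the triangle
inequality. We do the same. They then colour the edges at random and
derandomize with the universal sets of Naor, Schulman and
Srinivasan~\cite{nss}, which gives single-exponential time. We replace these
two steps by Lemma~\ref{lem:correct}, at the price of a logarithmic factor in
the exponent. Correcting an estimate one position at a time in a bounded search
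tree is the method of Gramm, Niedermeier and Rossmanith~\cite{gnr} for
\textsc{Closest String}.

Section~\ref{sec:term} fixes notation, Section~\ref{sec:main} contains the
algorithm and its analysis, and Section~\ref{sec:conclusion} closes with a
generalization and a question.

\section{Terminology and Notation}\label{sec:term}

Let $D=(V,A)$ be the input digraph and $n=|V|$. A \emph{rooted} out-branching
has root $s$ and a \emph{rooted} in-branching has root $t$. A \emph{solution}
is a $k$-distinct pair $(T^+,T^-)$ consisting of a rooted out-branching and a
rooted in-branching. We identify a branching with its set of $n-1$ arcs.

The \emph{distance} of two sets $X,Y\subseteq A$ is $d(X,Y)=|X\sd Y|$, where
$\sd$ denotes symmetric difference. Two branchings have the same size, so they
are $k$-distinct if and only if their distance is at least $2k$. Since
$X\sd Z=(X\sd Y)\sd(Y\sd Z)$, we have the triangle inequality
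\[
  d(X,Z)\le d(X,Y)+d(Y,Z),
\]
with equality if and only if $X\sd Y$ and $Y\sd Z$ are disjoint.

\begin{definition}[Farthest branching]
  A rooted out-branching (in-branching) is \emph{farthest} from $X\subseteq A$
  if no rooted out-branching (in-branching) has larger distance from $X$.
\end{definition}

\noindent
Every branching $T$ satisfies $d(T,X)=n-1+|X|-2|T\cap X|$. Hence a farthest
branching of either kind can be found in polynomial time: give weight $1$ to
the arcs of $X$ and weight $0$ to all others, and apply
Theorem~\ref{thm:edmonds}.

\section{The $k$-Distinct Branchings Problem}\label{sec:main}

We prove the main theorem of~\cite{grw} with the following running time.

\begin{theorem}\label{thm:main}
  \textsc{Rooted $k$-Distinct Branchings} can be solved on every digraph by a
  deterministic algorithm in time $O^*((6k)^{4k})=O^*(2^{O(k\log k)})$.
\end{theorem}

\subsection{The Algorithm}

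Reject if $D$ lacks a rooted out-branching or a rooted in-branching. Otherwise
take any rooted in-branching $X_0$ and call $\Search(X_0,4k)$. Reject if this
call returns without having output a solution.

\begin{framed}
\noindent$\Search(X,i)$, where $X\subseteq A$ and $i\ge 0$
\begin{enumerate}
  \item Find a rooted out-branching $F$ farthest from $X$, and a rooted
        in-branching $G$ farthest from $F$.
  \item If $d(F,G)\ge 2k$, output $(F,G)$ and halt the whole algorithm.
  \item If $i>0$, call $\Search(X\sd\{a\},i-1)$ for every arc $a\in F\sd X$.
\end{enumerate}
\end{framed}

\noindent
By the choice of $G$, every call that reaches Step~3 satisfies
\begin{equation}\label{eq:close}
  d(F,T)<2k\qquad\text{for every rooted in-branching } T.
\end{equation}

\subsection{Analysis}

The next lemma shows that Step~3 always has an arc which improves the estimate.

\begin{lemma}\label{lem:correct}
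  Let $(T^+,T^-)$ be a solution, let $X\subseteq A$, and let $F$ be a rooted
  out-branching farthest from $X$. If $d(F,T^-)<2k$, then some arc
  $a\in F\sd X$ satisfies $d(X\sd\{a\},T^-)=d(X,T^-)-1$.
\end{lemma}
\begin{proof}
  Any arc that lies in both $F\sd X$ and $X\sd T^-$ will do. If there were
  none, we would obtain the contradiction
  \begin{align*}
    d(F,T^-) &= d(F,X)+d(X,T^-)\\
             &\ge d(T^+,X)+d(X,T^-)\ \ge\ d(T^+,T^-)\ \ge\ 2k. \qedhere
  \end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We first bound the running time. The recursion has depth at most $4k$ and
  changes one arc per level, so $d(X_0,X)\le 4k$ in every call. If a call
  reaches Step~3, then \eqref{eq:close} applied to $T=X_0$ gives
  \[
    |F\sd X|\le d(F,X_0)+d(X_0,X)<6k.
  \]
  Thus there are $O((6k)^{4k})$ calls, and each takes polynomial time apart
  from its recursive calls.

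  Any pair output in Step~2 is a solution. Suppose that a solution $(T^+,T^-)$
  exists but nothing is output, so that \eqref{eq:close} holds in every call.
  Say that a call $\Search(X,i)$ is \emph{good} if $d(X,T^-)\le i$. The first
  call is good, because its out-branching $F$ satisfies
  \[
    d(X_0,T^-)\le d(X_0,F)+d(F,T^-)<4k
  \]
  by \eqref{eq:close}. Now choose a good call $\Search(X,i)$ with $i$ minimum.
  By \eqref{eq:close} and Lemma~\ref{lem:correct}, its set $F\sd X$ contains
  an arc $a$ with $d(X\sd\{a\},T^-)\le i-1$. In particular $i>0$, so Step~3
  makes the call $\Search(X\sd\{a\},i-1)$. That call is good, contrary to the
  choice of $i$.
\end{proof}

\noindent
Running the algorithm for all pairs $s,t$, or for all pairs with $s=t$, solves
the other two problems.

\begin{corollary}
  \textsc{$k$-Distinct Branchings} and \textsc{Single-Root $k$-Distinct
  Branchings} can be solved on every digraph in deterministic time
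  $O^*(2^{O(k\log k)})$.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

We proved that \textsc{Rooted $k$-Distinct Branchings} is FPT using nothing
about branchings except that a farthest one is easy to compute. The same proof,
with $\ell$ in place of $2k$, therefore applies to any two nonempty families of
subsets of a finite set in which a member farthest from a given set can be
found in polynomial time. It decides in time $O^*((3\ell)^{2\ell})$ whether
some member of the first family has distance at least $\ell$ from some member
of the second.

Our aim was a short proof, and the algorithm is slower than the randomized one
of~\cite{ekw}. It would be interesting to know whether an equally elementary
deterministic search can achieve time $O^*(2^{O(k)})$.

\begin{thebibliography}{99}

\bibitem{bang91}
J.~Bang-Jensen.
Edge-disjoint in- and out-branchings in tournaments and related path problems.
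\emph{J. Combin. Theory Ser. B} 51 (1991), 1--23.

\bibitem{bks}
J.~Bang-Jensen, K.~V. Klinkby and S.~Saurabh.
$k$-Distinct Branchings admits a polynomial kernel.
In \emph{Proc. ESA 2021}, LIPIcs 204, Article 11.

\bibitem{bss}
J.~Bang-Jensen, S.~Saurabh and S.~Simonsen.
Parameterized algorithms for non-separating trees and branchings in digraphs.
\emph{Algorithmica} 76 (2016), 279--296.

\bibitem{bangyeo}
J.~Bang-Jensen and A.~Yeo.
The minimum spanning strong subdigraph problem is fixed parameter tractable.
\emph{Discrete Appl. Math.} 156 (2008), 2924--2929.

\bibitem{chuliu}
Y.~J. Chu and T.~H. Liu.
On the shortest arborescence of a directed graph.
\emph{Scientia Sinica} 14 (1965), 1396--1400.

\bibitem{edmonds}
J.~Edmonds.
Optimum branchings.
\emph{J. Res. Nat. Bur. Standards} 71B (1967), 233--240.

\bibitem{ekw}
E.~Eiben, T.~Koana and M.~Wahlstr\"om.
Determinantal sieving.
\emph{TheoretiCS} (2025), Article 21. arXiv:2304.02091.

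\bibitem{fgjps}
F.~V. Fomin, P.~A. Golovach, L.~Jaffke, G.~Philip and D.~Sagunov.
Diverse pairs of matchings.
\emph{Algorithmica} 86 (2024). arXiv:2009.04567.

\bibitem{gnr}
J.~Gramm, R.~Niedermeier and P.~Rossmanith.
Fixed-parameter algorithms for Closest String and related problems.
\emph{Algorithmica} 37 (2003), 25--42.

\bibitem{grw}
G.~Gutin, F.~Reidl and M.~Wahlstr\"om.
$k$-distinct in- and out-branchings in digraphs.
\emph{J. Comput. Syst. Sci.} 95 (2018), 86--97. arXiv:1612.03607.

\bibitem{kumabe}
S.~Kumabe.
Max-distance sparsification for diversification and clustering.
arXiv:2411.02845, 2024.

\bibitem{nss}
M.~Naor, L.~J. Schulman and A.~Srinivasan.
Splitters and near-optimal derandomization.
In \emph{Proc. FOCS 1995}, 182--191.

\end{thebibliography}

\end{document}
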